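\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem*{assumption}{Assumption}
\newtheorem{bigtheorem}{Theorem}
\newtheorem{bigcorollary}[bigtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\loops}{\mathcal{L}M}
\newcommand{\tloops}{\widetilde{\mathcal{L}M}}
\newcommand{\group}{\widetilde{G}}
\newcommand{\pair}{(g,\tilde g)}
\newcommand{\pp}{\ast_{\mathrm{PP}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\labelenumi}{(\roman{enumi})}
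\title[Seidel's theorem by rescaling]{Hamiltonian loops and quantum
invertibles:\\ rescaling instead of gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This paper gives a short proof of Seidel's theorem \cite{Se} that loops of
Hamiltonian diffeomorphisms act on Floer homology through multiplication by
invertible quantum homology classes. Let $(M,\omega)$ be a closed connected
symplectic manifold of dimension $2n$. As in \cite{Se}, coefficients are
taken in $\Z/2$ and we work under the following hypothesis.

\begin{assumption}[$\mathbf{W^+}$]
No class $A\in\pi_2(M)$ has both $\omega(A)>0$ and $2-n\le c_1(A)<0$.
\end{assumption}

A based loop $g$ in $\Ham(M,\omega)$ acts on loops in $M$ by
$(g\cdot x)(t)=g_t(x(t))$. Consider the group $\group$ of pairs $\pair$ in
which $\tilde g$ lifts this action to the Novikov covering of the space of
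contractible loops. Such a pair has two invariants. One is an automorphism
$HF_*\pair$ of Floer homology, given by a change of variables. The other is a
quantum homology class $q\pair$, which counts pseudoholomorphic sections of
the bundle $E_g\to S^2$ with clutching function $g$. Write $\pp$ for the
pair-of-pants product, and $\Psi^+\colon QH_*(M,\omega)\to HF_*(M,\omega)$
for the isomorphism of Piunikhin, Salamon and Schwarz \cite{PSS}.

\begin{bigtheorem}[Seidel]\label{main}
Every $\pair\in\group$ satisfies
\[
HF_*\pair(b)=\Psi^+(q\pair)\pp b\qquad\text{for all } b\in HF_*(M,\omega).
\]
\end{bigtheorem}

\begin{bigcorollary}\label{hom}
The map $q$ induces a homomorphism from $\pi_0(\group)$ to the group of units
of $QH_*(M,\omega)$. It sends a deck transformation $(\id,\gamma)$ to
$[M]\otimes\gen\gamma$.
\end{bigcorollary}

\begin{bigcorollary}\label{inv}
Let $E\to S^2$ be a Hamiltonian bundle with fibre $(M,\omega)$, and $S$ an
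equivalence class of sections. Then the section count $Q(E,S)$ is invertible.
\end{bigcorollary}

The difficult part of Theorem \ref{main} is the identity
\begin{equation}\label{key}
q\pair=\Psi^-\,HF_*\pair\,\Psi^+(e),
\end{equation}
where $e$ is the unit and $\Psi^-$ is the inverse of $\Psi^+$. The left side
counts spheres, and the right side counts pairs of planes. Seidel relates the
two by a gluing theorem for sections, outlined in \cite[\S8]{Se} on the basis
of the analysis in \cite{Sch}. The later treatments known to us also rest on
gluing. Sections are glued along a fibre in \cite{LMP,Mc} and
\cite[\S11.4]{MS}, and along a periodic orbit in \cite{La}. The recent
integral version of invertibility in \cite{BX} uses the latter degeneration
as well.

We show that, for a suitable Floer datum, there is nothing to glue. Take a
Morse function $f$ with a single local maximum $p$, and arrange that near $p$
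the almost complex structure is standard and $f(y)=-\frac12|y|^2$. For the
Hamiltonian $\eps f$ with $\eps$ small, the only plane of bounded energy that
contributes to $\Psi^+(e)$ is the constant one at $p$. Near $p$, Floer's
equation for a Hamiltonian $a(s)f$ reads
\[
\partial_su+i\,\partial_tu=a(s)\,u .
\]
Switching the Hamiltonian off therefore amounts to multiplying $u$ by an
explicit function of $s$. This turns the remaining plane into a sphere, and
the operation can be undone. No approximate solutions, uniform right inverses
or quadratic estimates occur. The chain homotopy of \cite[\S5]{Se} is not
needed either: homotopy invariance of $HF_*\pair$ comes out at the end.

We quote the construction of the objects in Theorem \ref{main}, the theorem of
\cite{PSS}, and standard compactness and transversality theory. These
foundations, which have gluing arguments of their own, are also assumed in
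\cite{Se}. We use only their statements, and no gluing theorem for a
nontrivial bundle.

The reduction of Theorem \ref{main} to \eqref{key} is Seidel's. Our only
change to it is a gauge transformation depending on both coordinates, which is
natural in the language of Hamiltonian connections \cite{En,La,MS}. The
bubbling argument for $\eps\to0$ is of the kind used in \cite{HS,On}. The
constant solution at a maximum has been used to detect the unit in
\cite{KL,Oh,Us}. The exponential substitution itself is classical. As far as
we know, its use in place of gluing is new.

Sections \ref{s:loops} and \ref{s:floer} recall the definitions and the quoted
results. Section \ref{s:action} shows that $HF_*\pair$ is a module map. The
unit is identified in section \ref{s:unit}, and \eqref{key} is proved in
section \ref{s:rescale}. The last section deduces the three statements above.

\section{Loops and their bundles}\label{s:loops}

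The definitions in this section are those of \cite{Se}. We put $S^1=\R/\Z$ and
$\omega(\cdot,X_H)=dH$. Let $\Gamma$ be the quotient of $\pi_2(M)$ by
$\ker\omega\cap\ker c_1$, and $\loops$ the space of contractible loops. A point
$[v,x]$ of the Novikov covering $\tloops$ is a loop $x$ with a disc $v$
bounding it, two discs being identified if the sphere they form is zero in
$\Gamma$. This covering is connected, with deck group $\Gamma$.

Let $g$ be a smooth loop in $\Ham(M,\omega)$ with $g_0=\id$, generated by the
Hamiltonian $K_g$ of mean value zero. The pullback of a Hamiltonian $H$ and of
a family $J=(J_t)$ of compatible almost complex structures is
\[
H^g(t,y)=(H-K_g)(t,g_t(y)),\qquad J^g_t=Dg_t^{-1}J_t\,Dg_t .
\]

On $S^2=\C\cup\{\infty\}$ we use the coordinates $z=e^{2\pi(s+it)}$. The bundle
$E_g$ has a \emph{first chart} $\C\times M$ and a \emph{second chart}
$(S^2\setminus0)\times M$, with transition map $(z,y)\mapsto(z,g_t(y))$. The
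second chart identifies the fibre over $\infty$ with $M$. The transition map
pulls $\omega-d(H\,dt)$ back to $\omega-d(H^g\,dt)$. So if $H(s,t,y)$ vanishes
for $s\ll0$ and equals $-K_g(t,g_t(y))$ for $s\gg0$, the form
$\omega-d(H\,dt)$ in the first chart extends to a closed form on $E_g$. Its
cohomology class $\Omega$ does not depend on $H$.

Two sections are \emph{equivalent} if $\Omega$ and the vertical Chern class
$c_1^v$ agree on them. Any two sections differ in homology by a sphere in a
fibre, so $\Gamma$ acts freely and transitively on the equivalence classes. We
write this action as $\gamma+S$.

Now let $\tilde g$ be a lift, and $\tilde g[v,x]=[v',g\cdot x]$. Place $v$ over
$|z|\le1$ in the first chart, and $v'$, with reversed orientation, over
$|z|\ge1$ in the second. This gives a section. Its class $S_{\tilde g}$ is
locally constant in $[v,x]$, and hence depends only on $\pair$.

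\section{Floer homology and section counts}\label{s:floer}

This section contains the background we quote. References are
\cite{HS,PSS,Sch} and, for fibrations and domain-dependent data,
\cite[Chapters 8 and 12]{MS}.

The Novikov ring $\Lambda$ is the group ring of $\Gamma$ over $\Z/2$, graded by
$\deg\gen\gamma=-2c_1(\gamma)$ and completed in each degree towards
$\omega(\gamma)\to+\infty$. We have
$QH_*(M,\omega)=H_*(M;\Z/2)\otimes\Lambda$, with unit $e=[M]\otimes\gen0$. We
compute $H_*(M;\Z/2)$ from a fixed Morse--Smale function $F$. The stable
manifold $W^s(y)$ of a critical point has codimension equal to the Morse index
$i_F(y)$.

The Floer complex of $(H,J)$ is generated by the points $c=[v,x]\in\tloops$ for
which $x$ is an orbit of $X_H$. The grading $\mu$ satisfies
$\mu(\gamma\cdot c)=\mu(c)-2c_1(\gamma)$. For a small Morse function and
constant discs, it is the Morse index.

A \emph{datum} on a Riemann surface with cylindrical ends consists of a
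one-form $K$ with values in $C^\infty(M)$ and a family $(J_z)$ of compatible
almost complex structures. On each end it must have the form $(H_t\,dt,J_t)$.
Its \emph{solutions} are the finite energy maps with $(du-X_K(u))^{0,1}=0$. For
$K=H\,dt$ this is Floer's equation $\partial_su+J(\partial_tu-X_H)=0$, and
\begin{equation}\label{energy}
E(u):=\int|\partial_su|^2\,ds\,dt
=\int u^*\big(\omega-d(H\,dt)\big)+\int(\partial_sH)(s,t,u)\,ds\,dt .
\end{equation}
A datum on $E_g$ is given chart by chart. Its solutions are the
pseudoholomorphic sections for an almost complex structure on $E_g$ which makes
the projection holomorphic.

\subsection*{Regularity}
A family of almost complex structures is \emph{regular} if its parametrized
spaces of simple spheres are cut out transversally. By $(W^+)$, a regular
family with at most three parameters has no spheres of negative Chern number.
Below, a point $u(z)$ is always compared with the nonconstant $J_z$-spheres.

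A pair $(H,J)$ with regular $J=(J_t)$ is \emph{regular} if its periodic orbits
are nondegenerate and miss the spheres of Chern number at most $1$, all Floer
trajectories have surjective linearization, and the trajectories of index at
most $2$ miss the spheres of Chern number $0$.

A datum is \emph{regular} if its family $(J_z)$ and the pairs on its ends are
regular, all linearizations are surjective, and the evaluation maps are
transverse to the spheres of Chern number $0$. When $\infty$ is a marked point,
the constraint there must also be transverse. This means that the solutions
with $u(\infty)\in W^s(y)$ form a manifold of dimension $\ind(u)-i_F(y)$, and
that those for which $u(\infty)$ is joined to $W^s(y)$ by a chain of $r\ge1$
distinct simple spheres, of total Chern number $k$, form a manifold of
dimension
\begin{equation}\label{chain}
\ind(u)+2k-2r-i_F(y).
\end{equation}

\subsection*{The invariants}
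Each of the following counts rigid solutions of a regular datum modulo $2$.

\emph{The class $\Psi^+(e)$.} A solution on $\C$ that converges to an orbit $x$
is itself a disc bounding $x$. It defines a generator $c$, and its index is
$2n-\mu(c)$. The sum of these generators over all solutions of index $0$
represents $\Psi^+(e)$.

\emph{The map $\Psi^-$.} The coefficient of $\gen y\otimes\gen\gamma$ in
$\Psi^-[v,x]$ counts the solutions $u$ on $S^2\setminus0$ such that $u$
converges to $x$ as $s\to-\infty$, $u(\infty)\in W^s(y)$, and the sphere
$v\cup u$ represents $\gamma$.

\emph{The product.} The domain is $(\R\times S^1)\setminus\{(0,0)\}$. A
solution contributes to the coefficient of $c_+$ in $c_-\pp c_0$ if, after the
puncture is filled with the disc of $c_0$, it lifts to a path in $\tloops$ from
$c_-$ to $c_+$.

\emph{The section count.} The coefficient of $\gen y\otimes\gen\gamma$ in
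$Q(E,S)$ counts the solutions $w$ in the class $\gamma+S$ with
$w(\infty)\in W^s(y)$, where $i_F(y)=2n+2c_1^v(\gamma+S)$. By definition,
$q\pair=Q(E_g,S_{\tilde g})$.

We use three facts about these constructions.

\textbf{Invariance.} For regular data, the rigid solutions with given limits,
class and constraint are finite in number. The resulting homology classes and
maps do not depend on the data, once Floer homologies are identified by
continuation maps.

\textbf{The PSS theorem} \cite{PSS}. The $\Lambda$-linear maps $\Psi^+$ and
$\Psi^-$ are mutually inverse, and $\Psi^+$ takes the quantum product to $\pp$.
In particular, $\Psi^+(e)$ is the unit of $\pp$.

\textbf{Gromov--Floer compactness.} Take solutions of bounded energy for data
that converge, possibly while a neck carrying a fixed nondegenerate pair is
stretched. A subsequence converges to solutions on the limiting surfaces,
together with chains of Floer trajectories at the ends and necks, and with
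trees of spheres in the fibres attached. Convergence is smooth on compact sets
away from the attaching points, and energy does not increase. The homology
class is preserved, so the original index is the sum of the indices of the
pieces, a sphere $w$ counting $2c_1(w)$.

\section{The action of $\group$ and the product}\label{s:action}

Let $\rho$ be a smooth map from a surface to $S^1$. Transform a datum $(K,J)$
on that surface by
\[
K^\rho=\big(K-K_g(\rho,\cdot)\,d\rho\big)\circ g_\rho,\qquad
J^\rho=Dg_\rho^{-1}J\,Dg_\rho .
\]
For $u(z)=g_{\rho(z)}(v(z))$, the chain rule gives
\begin{equation}\label{gauge}
du-X_K(u)=Dg_\rho\big(dv-X_{K^\rho}(v)\big).
\end{equation}
Thus the bundle automorphism $g_\rho$ matches the solutions of the two data. It
also matches spheres in the fibres, linearizations and evaluation maps, so it
preserves regularity.

Take first $\rho=t$ on the cylinder. Then $c\mapsto\tilde g(c)$ is an
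isomorphism from the Floer complex of $(H^g,J^g)$ to that of $(H,J)$. It
respects the completions because it changes the action by a constant, and it
shifts $\mu$ by the constant $2c_1^v(S_{\tilde g})$. By \eqref{gauge} it
commutes with continuation maps. The induced automorphism of $HF_*(M,\omega)$
is, by definition, $HF_*\pair$. Clearly these automorphisms form an action of
$\group$, in which $(\id,\gamma)$ acts as multiplication by $\gen\gamma$.

\begin{proposition}\label{module}
$HF_*\pair(a\pp b)=HF_*\pair(a)\pp b$ for all $a$ and $b$.
\end{proposition}

\begin{proof}
Put $\rho=t-\chi t$, where $\chi$ is supported in a small neighbourhood of the
puncture $(0,0)$ and equals $1$ near it. Transform a regular datum for the
product. The pairs at $s=\pm\infty$ are replaced by their pullbacks. The pair at
the puncture is unchanged, because $g_0=\id$.

Let $v$ and $u=g_\rho(v)$ be corresponding solutions, and fill both punctures
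with the disc of $c_0$. Scaling $\chi$ down to zero deforms the filled map $u$,
with its ends fixed, into the image under $g$ of the filled map $v$. Hence $v$
lifts to a path from $c_-$ to $c_+$ exactly when $u$ lifts to a path from
$\tilde g(c_-)$ to $\tilde g(c_+)$. So the identity holds already for chains.
\end{proof}

\section{The unit and the maximum}\label{s:unit}

We want the almost complex structures to be standard on a ball. This does not
interfere with regularity.

\begin{lemma}\label{generic}
Let $B\subset M$ be a closed Darboux ball.
\begin{enumerate}
\item Among families of almost complex structures that are standard on $B$, a
generic one is regular. If it has at most two parameters, a prescribed point of
$M$ lies on none of its spheres of Chern number $0$. The family may be kept
fixed over a closed set of parameters where these properties already hold.
\item Let $H$ be an autonomous Hamiltonian whose $1$-periodic orbits are
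constant and nondegenerate, with at most one of them in $B$. Then $(H,J)$ is
regular for a generic $J=(J_t)$ that is standard on $B$.
\item Suppose that a datum has a regular family $(J_z)$, generic at the marked
point if there is one, and regular pairs on its ends. Then adding $h\,dt$ makes
it regular, for generic $h$ supported over a prescribed annulus.
\end{enumerate}
\end{lemma}

\begin{proof}
All parts follow from the Sard--Smale theorem and dimension counts, once the
universal moduli spaces are smooth and their evaluation maps are submersions.
Linearize the equation together with evaluation at finitely many points, and
let $(\eta,\theta)$ annihilate the image, $\theta$ being a covector at those
points. Away from the points, $\eta$ solves the adjoint equation. If it
vanishes on an open set, then $\eta=0$ by unique continuation, and consequently
$\theta=0$. So we need only check that the permitted perturbations force $\eta$
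to vanish on some open set.

For a simple sphere, it is enough to vary $J$ near an injective point
\cite[\S3.2]{MS}. Such points are open and dense. The sphere cannot stay in
$B$, where $\omega$ is exact.

For a nonstationary trajectory, it is enough to vary $J$ near $(t,u(s,t))$,
where $\partial_su(s,t)\ne0$ and $u(s,t)$ differs from the limits and from
every $u(s',t)$ with $s'\ne s$ \cite[\S5]{FHS}. These points are open and dense
\cite[Theorem 4.3]{FHS}. The trajectory cannot stay in $B$, since it would then
have equal limits and zero energy. If it is required to meet a $J_t$-sphere, we
perturb at a different value of $t$, which leaves the equation of the sphere
alone.

In (iii) the graph of a solution is embedded, so the fibre derivative of $h$
can be prescribed freely along it.
\end{proof}

Choose a regular almost complex structure $I$ that is standard on a Darboux
ball. Choose a point $p$ inside that ball lying on no nonconstant $I$-sphere of
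Chern number $0$; such spheres sweep out a set of codimension $4$. Centre the
coordinates at $p$. Let $f$ be a Morse function whose only local maximum is
$p$, with $f(y)=-\frac12|y|^2$ near $p$.

Fix $C>0$. The nonconstant $I$-spheres of Chern number $0$ and area at most $C$
sweep out a compact set, by Gromov compactness and the absence of negative
Chern numbers. Let $B$ be a closed ball around $p$, disjoint from this set, on
which $I$ is standard and $f$ is quadratic.

Take $\eps\in(0,1)$ so small that $\eps\max|f|\le1$, and that the $1$-periodic
orbits of $\eps f$ are the critical points, nondegenerate and graded by their
Morse index. By Lemma \ref{generic}, there are families $(J_{s,t})$ arbitrarily
close to $I$ with the following properties:
\begin{itemize}
\item $J_{s,t}$ is standard on $B$, equals $I$ for $s\le-1$, and equals $J_t$
for $s\ge0$, where $(\eps f,J_t)$ is a regular pair;
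\item the family is regular, and none of its nonconstant spheres of Chern
number $0$ passes through $p$.
\end{itemize}
Let $\beta$ be a smooth nondecreasing function, equal to $0$ for $s\le-1$ and
to $1$ for $s\ge0$. Put
\[
\lambda(s)=\eps\int_0^s\beta(\sigma)\,d\sigma .
\]
The \emph{cap datum} on $\C$ is $(\eps\beta(s)f\,dt,\,J_{s,t})$, and its
solutions are called \emph{caps}. Where a cap takes values in $B$, it satisfies
\begin{equation}\label{linear}
\partial_su+i\,\partial_tu=\eps\beta(s)u,\qquad\text{that is, }\
e^{-\lambda(s)}u\ \text{ is holomorphic.}
\end{equation}
A cap converges to a critical point $x$ of $f$, so it closes up to a sphere,
and
\begin{equation}\label{index}
\ind(u)=2n-i_f(x)+2c_1(u).
\end{equation}

\begin{proposition}\label{cap}
If $\eps$ is small and $(J_{s,t})$ is close to $I$, then the constant map $p$ is
the only cap with energy at most $C$ and index at most $0$. It has index $0$
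and surjective linearization.
\end{proposition}

\begin{proof}
If $u$ is a bounded solution of \eqref{linear} on $\C$, then $e^{-\lambda}u$ is
entire and tends to zero, so $u=0$. Thus $p$ is the only cap contained in $B$.
Its linearization is again \eqref{linear}. This is injective and has index $0$,
so it is surjective.

Suppose that there are $\eps_\nu\to0$, families converging to $I$, and caps
$u_\nu$ not contained in $B$, with energy at most $C$ and index at most $0$.
View them as maps on $\R\times S^1$. We pass to subsequences freely.

For any sequence $\sigma_\nu\in\R$, the translates
$u_\nu(\cdot+\sigma_\nu,\cdot)$ converge on compact sets, in Gromov's sense, to
an $I$-holomorphic cylinder of finite energy with bubbles attached. After
removal of singularities, the limit is a connected union of $I$-spheres. Call
$\sigma_\nu$ \emph{essential} if this union is not a point. In that case it
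absorbs at least the minimal area of a nonconstant $I$-sphere. Hence there is a
maximal finite collection of essential sequences $\sigma^j_\nu$ whose mutual
distances tend to infinity. Let $w_1,\dots,w_m$ be the nonconstant spheres in
their limits. Each has area at most $C$. Maximality implies:
\begin{itemize}
\item[$(*)$] for every $\delta>0$ there is an $L$ such that, for large $\nu$,
$|du_\nu|\le\delta$ outside the windows $|s-\sigma^j_\nu|\le L$.
\end{itemize}
Indeed, a failure of $(*)$ would provide one more essential sequence. For small
$\delta$, the loops $u_\nu(s,\cdot)$ outside the windows bound small discs
depending continuously on $s$. These parts of $u_\nu$ therefore contribute
nothing to its homology class, and $c_1(u_\nu)=\sum_lc_1(w_l)$ for large $\nu$.

Each $c_1(w_l)$ is nonnegative. Since $\ind(u_\nu)\le0$, formula \eqref{index}
forces every $c_1(w_l)$ to vanish and $u_\nu$ to converge to $p$ as
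$s\to\infty$. By the choice of $B$, no $w_l$ meets $B$.

Let $s_\nu$ be the largest $s$ for which $u_\nu(s,\cdot)$ is not contained in
the interior of $B$. For $s\ge s_\nu$, the mean
$\bar u(s)=\int_0^1u_\nu(s,t)\,dt$ satisfies $\bar u'=\eps_\nu\beta\bar u$ by
\eqref{linear}. So $|\bar u|$ is nondecreasing. It also tends to zero, and
hence $\bar u(s_\nu)=0$. The loop $u_\nu(s_\nu,\cdot)$ thus lies in $B$, has
mean zero and touches $\partial B$, so its length is at least the radius of
$B$. By $(*)$, $s_\nu$ stays within bounded distance of some $\sigma^j_\nu$.
Then the points $u_\nu(s_\nu,0)\in B$ accumulate on one of the $w_l$, a
contradiction.
\end{proof}

Fix $\eps$ and $(J_{s,t})$ as in Proposition \ref{cap}. A \emph{broken cap} is a
cap followed by a chain of trajectories of $(\eps f,J_t)$, with trees of spheres
in the fibres attached. Its energy and index are the sums over its pieces.

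\begin{corollary}\label{broken}
If a broken cap has energy at most $C$ and index at most $0$, then all its
pieces are constant at $p$.
\end{corollary}

\begin{proof}
Trajectories and spheres have nonnegative index. So the cap has index at most
$0$. It is therefore the constant $p$, and every piece has index $0$. The
trajectories are then stationary at $p$, and the spheres have Chern number $0$.
If any sphere were nonconstant, connectedness would give a nonconstant one
through $p$, which we have excluded.
\end{proof}

\begin{corollary}\label{unit}
Add to the cap datum a small generic term $h^+dt$ supported in $-1<s<0$. The
result is regular and has exactly one solution of index $0$ and energy at most
$C$. That solution defines the generator given by $p$ with the constant disc.
\end{corollary}

\begin{proof}
Regularity is Lemma \ref{generic}(iii). As $h^+\to0$, such solutions converge
along subsequences to broken caps of index $0$. By Corollary \ref{broken}, they
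converge to the constant $p$ without breaking or bubbling. The linearization at
$p$ is invertible, so the implicit function theorem on the fixed domain $\C$
gives exactly one solution nearby.
\end{proof}

\section{A rescaling argument}\label{s:rescale}

\begin{theorem}\label{comparison}
Identity \eqref{key} holds for every $\pair\in\group$.
\end{theorem}

We compare the coefficients of one $\gen\gamma$ at a time. They are classes in
$H_*(M;\Z/2)$, independent of all data, so the data may depend on $\gamma$. Put
$S=\gamma+S_{\tilde g}$ and $d=2n+2c_1^v(S)$. Make the choices of section
\ref{s:unit} for a positive constant
\[
C\ge\Omega(S)+\max|K_g|+4 .
\]

For $R\in\{1,2,\dots,\infty\}$ we define a datum $\D_R$ on $E_g$. Its domain is
$S^2$ for finite $R$, and $S^2\setminus0$ for $R=\infty$. In the first chart,
its one-form is $H_R\,dt$, where
\[
H_R=\eps\beta(s+R)\big(1-\beta(s-1)\big)f(y)-\beta(s-1)K_g(t,g_t(y))+h(s,t,y).
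\]
Here $\beta(s+\infty)=1$, and $h$ is supported in $1<s<2$. In the second chart,
this one-form vanishes for $s\ge2$. Over $s\le0$, the almost complex structure
is $J_{s+R,t}$, to be read as $J_t$ if $R=\infty$. Over the rest of $S^2$, we
take a generic extension of $J_t$ that is independent of $R$. By Lemma
\ref{generic}(iii), a single generic $h$ makes these countably many data
regular.

Thus, for finite $R$, the datum $\D_R$ agrees with $\D_\infty$ on $s\ge-R$, and
with the translated cap datum on $s\le0$.

We take $h$ and $h^+$ so small that each contributes at most $1$ to the last
term of \eqref{energy}. That formula then bounds the energy of any solution of
$\D_R$ in the class $S$, for finite $R$, by
\begin{equation}\label{bound}
\Omega(S)+2\eps\max|f|+\max|K_g|+2\ \le\ C .
\end{equation}
The same bound applies to the total energy of a perturbed cap and a solution of
$\D_\infty$ that have a common limit and together form a section in $S$.

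Let $y$ be a critical point of $F$ of index $d$. For finite $R$, let $\N_R(y)$
be the set of solutions of $\D_R$ in the class $S$ whose value at $\infty$ lies
in $W^s(y)$. Define $\N_\infty(y)$ in the same way, using the solutions of
$\D_\infty$ that converge to $p$ as $s\to-\infty$; these extend continuously to
sections over $S^2$. All these sets are finite.

\begin{lemma}\label{counts}
The cycle $\sum_y\#\N_R(y)\gen y$ represents the coefficient of $\gen\gamma$ in
$q\pair$ if $R$ is finite, and in $\Psi^-HF_*\pair\Psi^+(e)$ if $R=\infty$.
\end{lemma}

\begin{proof}
The first assertion is the definition of $q$. Read in the second chart,
$\D_\infty$ is a datum for $\Psi^-$, and the pair on its end has pullback
$(\eps f,J_t)$. Compute $\Psi^+(e)$ with the datum of Corollary \ref{unit}.

Let $u^+$ be a solution of index $0$ for that datum, with generator $c$, and
write $\tilde g(c)=[v',x']$. The coefficient of $\gen y\otimes\gen\gamma$ in
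$\Psi^-\tilde g(c)$ counts the solutions $u^-$ of $\D_\infty$ with limit $x'$,
with $u^-(\infty)\in W^s(y)$, and with $v'\cup u^-$ in the class $\gamma$. By
the definition of $S_{\tilde g}$, the last condition says that the section
$u^+\cup u^-$ lies in $S$. If such a $u^-$ exists, then $E(u^+)\le C$ by
\eqref{bound}. So $u^+$ is the single solution of Corollary \ref{unit}, and the
possible $u^-$ are exactly the elements of $\N_\infty(y)$.
\end{proof}

\begin{lemma}\label{confined}
For large finite $R$, every element of $\N_R(y)$ and of $\N_\infty(y)$ maps the
region $s\le-R$ into $B$.
\end{lemma}

\begin{proof}
This is clear for the finite set $\N_\infty(y)$. Let $w_\nu\in\N_{R_\nu}(y)$
with $R_\nu\to\infty$. By \eqref{bound}, a subsequence converges to a broken cap
of energy at most $C$, followed by a solution $u$ of $\D_\infty$ with spheres
attached. If $k$ is the total Chern number of the spheres attached to $u$, the
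broken cap has index $d-\ind(u)-2k$.

The limit of $w_\nu(\infty)$ lies in some $W^s(y')$ with $i_F(y')\ge d$. If
this limit is $u(\infty)$, regularity gives $\ind(u)\ge d$. Otherwise it is
joined to $u(\infty)$ by a chain of spheres. Replace multiple covers by simple
spheres and shorten the chain until no image is repeated. No sphere has negative
Chern number, so the new chain has Chern number at most $k$, and \eqref{chain}
gives $\ind(u)+2k>d$.

In both cases the broken cap has index at most $0$. By Corollary \ref{broken},
it is constant at $p$ and has no bubbles. Hence the distance from $w_\nu$ to $p$
tends to zero uniformly on the disc $s\le-R_\nu$.
\end{proof}

\begin{lemma}\label{rescale}
For $R$ as in Lemma \ref{confined}, there is a bijection
$\N_R(y)\to\N_\infty(y)$. It leaves a solution $w$ unchanged on $s\ge-R$, and
replaces it on $s\le-R$ by
\[
u=e^{\eps\tau-\lambda(\tau)}\,w,\qquad \tau=s+R .
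\]
\end{lemma}

\begin{proof}
If $w\in\N_R(y)$, then $v=e^{-\lambda(\tau)}w$ is holomorphic on the disc
$\tau\le0$, by \eqref{linear}. If $u\in\N_\infty(y)$, then $v=e^{-\eps\tau}u$ is
holomorphic on the punctured disc and is $O(|z|^{-\eps/2\pi})$. Since
$\eps<2\pi$, the singularity is removable. In both cases the boundary values of
$v$ lie in $B$, so $v$ maps the disc into $B$ by the maximum principle.

Conversely, let $v$ be a holomorphic map from this disc to $B$. The factors
$e^{\lambda(\tau)}$ and $e^{\eps\tau}$ are at most $1$ there. So
$e^{\lambda(\tau)}v$ and $e^{\eps\tau}v$ take values in $B$, and they solve the
equations of $\D_R$ and $\D_\infty$ respectively. The first is smooth at $z=0$,
because $\lambda$ is constant for $\tau\le-1$. The second tends to $p$.

The two factors agree to infinite order at $\tau=0$. Exchanging them therefore
turns a smooth solution of either datum into a smooth solution of the other. The
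exchange takes place inside $B$, so it affects neither the class of the section
nor its value at $\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Choose one $R$ for which Lemma \ref{rescale} applies to all of the finitely many
$y$. The two cycles in Lemma \ref{counts} then coincide.
\end{proof}

\section{Proofs of the main statements}\label{s:proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\mathbf 1=\Psi^+(e)$ be the unit of $\pp$. Applying $\Psi^+$ to \eqref{key}
gives $HF_*\pair(\mathbf 1)=\Psi^+(q\pair)$. By Proposition \ref{module},
\[
HF_*\pair(b)=HF_*\pair(\mathbf 1\pp b)=\Psi^+(q\pair)\pp b. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{hom}]
Evaluate
$HF_*(g_1g_2,\tilde g_1\tilde g_2)=HF_*(g_1,\tilde g_1)HF_*(g_2,\tilde g_2)$ on
$\mathbf 1$. Theorem \ref{main} and the multiplicativity of $\Psi^+$ show that
$q$ is multiplicative. Since $(\id,\gamma)$ acts as multiplication by
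$\gen\gamma$, identity \eqref{key} gives
$q(\id,\gamma)=[M]\otimes\gen\gamma$. In particular $q$ sends the identity to
$e$, so its values are invertible. Along a path in $\group$, the pairs
$(E_g,S_{\tilde g})$ are isomorphic, so $q$ is constant.
\end{proof}

It follows from Theorem \ref{main} that $HF_*\pair$ too depends only on the
class of $\pair$ in $\pi_0(\group)$.

\begin{proof}[Proof of Corollary \ref{inv}]
By the clutching description of Hamiltonian bundles \cite[Chapter 6]{MS17}, we
may assume that $E=E_g$. A section exhibits a contractible loop $x$ for which
$g\cdot x$ is contractible, so $g$ preserves $\loops$. Define $\tilde g[v,x]$ to
be the unique point $[v',g\cdot x]$ such that $v$ and $v'$ form a section in
$S$. This is a lift with $S_{\tilde g}=S$. Hence $Q(E,S)=q\pair$, which is
invertible by Corollary \ref{hom}.
\end{proof}

\end{document}
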